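\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title{Random Extensive Form Games and the Nash Bargaining Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study perfect information games whose tree is fixed in advance and whose payoffs are independent uniform draws from a feasible set $C$. Arieli and Babichenko showed that, with two players, a double limit of such games implements one particular symmetric and efficient bargaining solution. We show that a single sequence of trees implements the Nash solution, uniformly over all two-player bargaining problems. For three or more players we give a complete characterization: on a compact family of non-level problems, a scale invariant solution is uniformly implementable if and only if it is efficient and continuous. We also prove that the alternating game concentrates around a Pareto efficient point for any number of players.
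\end{abstract}

\section{Introduction}

Fix a finite tree, assign its nodes to players, and draw the payoff vectors at the leaves independently and uniformly from a set $C$. Backward induction selects one leaf, and so it produces a random point of $C$. Along a sequence of growing trees this point may converge to a constant. If it does so for every $C$, then the sequence of trees defines a bargaining solution. This paper asks which solutions arise in this way.

The model is due to Arieli and Babichenko \cite{AB}. Their main theorem\footnote{Theorem numbers refer to the arXiv version of \cite{AB}.} (Theorem 3) concerns two players and the \emph{hybrid game}, a complete binary tree whose levels are biased by $\varepsilon$ toward each of the players in turn. For fixed $\varepsilon$ the equilibrium outcome concentrates around an efficient point, and as $\varepsilon\to0$ this point tends to a limit that treats the players symmetrically. The resulting solution is \emph{standard}: it is efficient, symmetric and scale invariant. It is defined by the double limit, and it is not identified with any classical solution.

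The other work on random game trees that we know of deals with two-player zero-sum games. Pearl \cite{Pearl} proved concentration for regular minimax trees, and Ali Khan, Devroye and Neininger \cite{ADN} found the limiting fluctuations. Martin and Stasi\'nski \cite{MS} and Flesch, Predtetchinski and Suomala \cite{FPS} studied Galton--Watson trees.

We strengthen the implementation result of \cite{AB} in three directions. The solution can be prescribed, and in particular it can be the Nash solution. The number of players is arbitrary. Finally, one sequence of deterministic trees replaces the double limit.

\subsection{Application to Bargaining}

Subgame perfect implementations of the solutions of Nash \cite{Nash} and of Kalai and Smorodinsky \cite{KS} are well known; see Moulin \cite{Moulin}, Howard \cite{Howard} and Miyagawa \cite{Miy}, and see Moore and Repullo \cite{MR} for the general theory. In these mechanisms the players name outcomes, the same outcome can be reached along different histories, and typically the designer can impose disagreement or a lottery.

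The designer of a random extensive form game has none of these instruments. She does not know $C$, no player can name an outcome, and each outcome appears at exactly one leaf. All she can do is sample from $C$. Moreover, backward induction uses only ordinal comparisons, whereas the Nash solution is cardinal. Our results show that sampling is nevertheless enough. The reason is that the uniform distribution encodes the cardinal structure of $C$, and the players' own choices can be made to decode it.

\subsection{Outline of the Results}

There are $m\ge2$ players. A \emph{tree} is a finite rooted tree in which every inner node is assigned to a player. Let $C\subset\R^m$ be a compact convex set with nonempty interior, and let $\mu_C$ be the uniform distribution on $C$. The payoffs at the leaves of a tree $T$ are i.i.d.\ with law $\mu_C$, and the players observe them. Almost surely there is a unique subgame perfect equilibrium. We denote its payoff vector by $\val(T)$, and we write $\PP_C$ for probabilities. We say that $\val(T_n)$ \emph{concentrates around} $x$ if it converges to $x$ in probability.

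Inequalities between vectors are coordinatewise, $\|\cdot\|$ is the maximum norm, $e_i$ is the $i$th unit vector, and $\one=\sum_ie_i$. A point $z\in C$ is \emph{efficient} if no other $w\in C$ satisfies $w\ge z$. It is \emph{strictly dominated} if some $w\in C$ is larger in every coordinate.

A \emph{bargaining problem} is a set $C\subset\R^m_+$ as above that is comprehensive: $0\le w\le z\in C$ implies $w\in C$. The disagreement point is $0$. Since $\val(T)$ commutes with rescaling of the coordinates, only scale invariant solutions can be implemented. We therefore normalize $\max_{z\in C}z_i=1$ for all $i$. The normalized problems form a compact space $\cB$ in the Hausdorff metric. A problem is \emph{non-level} if each of its points is either efficient or strictly dominated. A \emph{solution} on $\cK\subset\cB$ is a map $f$ with $f(C)\in C$.

\begin{definition}
A sequence of trees $(T_n)$ \emph{implements} $f$ on $\cK$ if $\val(T_n)$ concentrates around $f(C)$ for every $C\in\cK$. It implements $f$ \emph{uniformly} if for every $\varepsilon>0$,
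\[
\sup_{C\in\cK}\PP_C\big(\|\val(T_n)-f(C)\|>\varepsilon\big)\to0 .
\]
\end{definition}

All the trees that we construct are deterministic. All our negative results hold also for trees drawn at random, independently of the payoffs.

We begin with the $m$-player versions of the games of \cite{AB}.
\begin{itemize}
\item The alternating game concentrates around an efficient point for every $m$ (Theorem \ref{th:alt}).
\item For $m\ge3$ the hybrid game with a small bias does not concentrate (Proposition \ref{pr:hyb}). Thus the construction of \cite{AB} does not extend to more players.
\end{itemize}
We then turn to general trees and to our main results.
\begin{itemize}
\item For $m=2$, the Nash solution is uniformly implementable on the whole of $\cB$. On compact families of non-level problems, so is every continuous efficient solution that dominates a fixed random dictatorship (Theorem \ref{th:two}). This lower bound on the payoffs cannot be relaxed (Proposition \ref{pr:limit}).
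\item For $m\ge3$ no lower bound is needed. On a compact family of non-level problems, the uniformly implementable solutions are exactly the continuous efficient ones (Theorem \ref{th:many}). On the domain of all Lipschitz problems we also characterize the solutions that are implementable without uniformity (Corollary \ref{co:baire}).
\end{itemize}

\section{Complete Binary Trees}

In this section the tree is the complete binary tree of depth $n$. The \emph{height} of a node is its distance from the leaves, and $i_k$ is the player congruent to $k$ modulo $m$.

\subsection{Alternating game}

In the game $A_n$, player $i_k$ controls all the nodes of height $k$. The case $m=2$ of the next theorem is Theorem 2 of \cite{AB}. The monotone quantiles in the proof come from there, and the new ingredient is log-concavity. We use Pr\'ekopa's theorem \cite{Prekopa} in the following form: if a random vector has a log-concave density and $G$ is the distribution function of one of its coordinates, then $G$ and $1-G$ are log-concave.

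\begin{theorem}\label{th:alt}
For every $m\ge2$ and every compact convex $C\subset\R^m$ with nonempty interior, $\val(A_n)$ concentrates around an efficient point of $C$.
\end{theorem}

\begin{proof}
Let $\nu_n$ be the law of $\val(A_n)$, and let $\Phi_k$ be the distribution function of player $i_k$'s payoff under $\nu_{k-1}$. The density of $\nu_n$ with respect to $\mu_C$ is
\[
h_n(z)=\prod_{k=1}^n2\Phi_k(z_{i_k}).
\]
By induction and Pr\'ekopa's theorem, $h_n$ is log-concave.

Fix a player $i$, and let $G_t=\Phi_{i+m(t-1)}$. A move of player $i$ squares her distribution function, and any move at most doubles the probability of any set. Hence $G_{t+1}\le2^{m-1}G_t^2$. Put $b=2^{-m}$. Then $G_t(s)\le b$ implies $G_{t+1}(s)\le G_t(s)/2$.

Define $s_t$ by $G_t(s_t)=b$. We have $G_{t+1}(s_t)\le b/2$, so $s_t$ increases to a limit $x_i$, and $G_t(s)\to0$ for $s<x_i$. The increments $\delta_t=s_{t+1}-s_t$ are summable. Between $s_t$ and $s_{t+1}$ the concave function $\log(1-G_{t+1})$ drops by at least $c=\log\frac{1-b/2}{1-b}>0$. Therefore
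\begin{equation}\label{eq:tail}
1-G_{t+1}(x_i+\gamma)\le e^{-c\gamma/\delta_t}\qquad\text{for all }\gamma>0 .
\end{equation}
So both tails of $G_t$ vanish. At the intermediate heights they are larger by a factor of at most $2^m$. Thus $\val(A_n)$ concentrates around $x=(x_1,\dots,x_m)\in C$.

Suppose that $w\in C$, $w\ge x$ and $w_i=x_i+4\gamma$ with $\gamma>0$. Every factor of $h_n(w)$ is at least $2b$, and $h_n\le2^n$. By log-concavity,
\[
h_n\big(\tfrac{z+w}2\big)\ge\sqrt{h_n(z)h_n(w)}\ge b^{n/2}h_n(z)\qquad\text{for all }z\in C.
\]
The map $z\mapsto\frac{z+w}{2}$ sends $C\cap\{z_i\ge x_i-2\gamma\}$ into $C\cap\{z_i\ge x_i+\gamma\}$, and the first set has $\nu_n$-measure at least $\frac12$ for large $n$. Hence $\nu_n(z_i\ge x_i+\gamma)\ge2^{-m-1}b^{n/2}$. Taking $n=i-1+mt$ and comparing with \eqref{eq:tail}, we get $\delta_t\ge c'/t$ for some $c'>0$ and all large $t$. This contradicts summability.
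\end{proof}

\subsection{Hybrid game}

In the game $H_n^\theta$, independently across nodes, a node of height $k$ goes to player $i_k$ with probability $\theta$ and otherwise to a uniformly chosen player. For $m=2$ this is the hybrid game of \cite{AB} with $\varepsilon=\theta/2$. Symmetry is recovered only as $\theta\to0$.

\begin{proposition}\label{pr:hyb}
If $m\ge3$, $\theta<\frac{m-2}{2m-2}$ and $C$ is a non-level problem, then $\val(H^\theta_n)$ does not concentrate around any point.
\end{proposition}

\begin{proof}
Each player controls a given node with probability at most $p=\theta+\frac{1-\theta}m<\frac12$. Suppose that the laws $\nu_n$ of $\val(H_n^\theta)$ concentrate around $x$. For some $i$, the point obtained from $x$ by setting $x_i=0$ is not efficient, and so it is strictly dominated. Hence there are a neighborhood $O$ of $x$ and a set $W\subset C$ of positive volume such that every player other than $i$ strictly prefers every point of $W$ to every point of $O$. It follows that $\nu_{n+1}(W)\ge2(1-p)\nu_n(O)\nu_n(W)$. Since $\nu_n(O)\to1$ and $\nu_n(W)>0$ for all $n$, we get $\nu_n(W)\to\infty$, which is absurd.
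\end{proof}

\section{General Trees}

From now on $C\in\cB$. The phrase ``player $i$ chooses among $T_1,\dots,T_k$'' describes a tree whose root belongs to $i$ and has these subtrees. Different copies of a subtree have independent payoffs.

We record some elementary facts. Every $C\in\cB$ contains the simplex $\{z\ge0:\sum z_i\le1\}$ and is contained in $[0,1]^m$. The measure $\mu_C$ is continuous in $C$ in total variation, and hence so is the law of $\val(T)$ for each fixed $T$. The gauge $\rho_C(z)=\min\{t\ge0:z\in tC\}$ is continuous on $\cB\times\R^m_+$, and $\rho_C(z)<1$ exactly when $z$ is a strictly dominated point of $C$.

Let $F_i^C$ be the distribution function of $z_i$ under $\mu_C$. By comprehensiveness it is concave and strictly increasing on $[0,1]$, so $F_i^C(t)\ge t$. Its inverse $y_i^C(q)$ is continuous in $(C,q)$ and satisfies $y_i^C(q)\le q$. We omit $C$ from the notation when it is clear.

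\begin{lemma}\label{le:nec}
If $\val(T_n)$ concentrates around $x$, then $x$ is not strictly dominated.
\end{lemma}

\begin{proof}
A leaf with payoff $z$ is the equilibrium leaf exactly when, at each node on its path, the controlling player prefers $z$ to the values of the other subtrees. These values do not depend on $z$. Summing over the leaves, we see that $\val(T)$ has a nondecreasing density with respect to $\mu_C$. If $x$ is strictly dominated, then some set $W\subset C$ of positive measure dominates a whole neighborhood of $x$. On this neighborhood the density is at most $1/\mu_C(W)$, for every $T$. This rules out concentration.
\end{proof}

The next lemma says that to reach an efficient point it is enough to bound each payoff from below.

\begin{lemma}\label{le:cpt}
Let $\varphi$ be a continuous efficient solution on a compact $\cK\subset\cB$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all $C\in\cK$ and $z\in C$, the inequality $z\ge\varphi(C)-\delta\one$ implies $\|z-\varphi(C)\|<\varepsilon$.
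\end{lemma}

\begin{proof}
Otherwise a limit of counterexamples gives $C\in\cK$ and $z\in C$ with $z\ge\varphi(C)$ and $z\ne\varphi(C)$.
\end{proof}

The following two lemmas use the ``tribes'' construction of Ben-Or and Linial \cite{BL}; see also Valiant \cite{Valiant}.

\begin{lemma}\label{le:amp}
Let $\pi_1,\pi_2\in(0,1)$ with $\pi_1+\pi_2>1$, and let $\varepsilon>0$. For every tree $S$ there is a tree $S^*$ such that, for all $C$, all $s$ and $i=1,2$,
\[
\PP_C(\val_i(S)>s)\ge\pi_i\quad\Longrightarrow\quad\PP_C(\val_i(S^*)>s)\ge1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $1-\pi_1<\gamma<\pi_2$. Player 2 chooses among $M=\lceil\gamma^{-N}\rceil$ nodes, and at each of them player 1 chooses among $N$ copies of $S$. Player 1 gets more than $s$ if each of these nodes has a copy that gives her more than $s$. Player 2 gets more than $s$ if at some node all the copies give him more than $s$. The failure probabilities are at most $M(1-\pi_1)^N$ and $(1-\pi_2^N)^M$. Both tend to $0$ as $N\to\infty$.
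\end{proof}

For $i\ne j$ and $q\in(0,1)$, the \emph{quantile tree} $Q^{ij}_N(q)$ is defined as follows. Player $j$ chooses among $\lceil q^{-N}\rceil$ nodes, and at each of them player $i$ chooses among $N$ leaves. Put
\[
g^{ij}_C(q)=\max\{z_j:z\in C,\ z_i\ge y_i^C(q)\},\qquad r^{ij}_C(q)=y_i^C(q)\,e_i+g_C^{ij}(q)\,e_j\in C .
\]

\begin{lemma}\label{le:quant}
For every $\varepsilon>0$, $\PP_C\big(\val(Q_N^{ij}(q))\ge r_C^{ij}(q)-\varepsilon\one\big)\to1$ as $N\to\infty$, uniformly in $C\in\cB$.
\end{lemma}

\begin{proof}
Let $\varepsilon<1$, $y=y_i(q)$ and $M=\lceil q^{-N}\rceil$. If $y>\varepsilon$, then $F_i(y-\varepsilon)\le q-(1-q)\varepsilon$ by concavity. So player $i$ gets less than $y-\varepsilon$ at some node with probability at most $M(q-(1-q)\varepsilon)^N$, which tends to $0$.

Let $Z$ be the part of the simplex where $z_i\ge\frac{1+q}2$, and let $G=(1-\varepsilon)r^{ij}(q)+\varepsilon Z\subset C$. Then $\mu_C(G)\ge c:=\varepsilon^m\operatorname{vol}(Z)$. Every $z\in G$ has $z_j\ge g^{ij}(q)-\varepsilon$ and, by concavity, $F_i(z_i)\ge q':=q+\varepsilon\frac{1-q}2$. Each of the $M$ nodes therefore has its value in $G$ with probability at least $c(q')^{N-1}$, independently of the others. Since $Mc(q')^{N-1}\to\infty$, player $j$ can obtain such a value with probability tending to $1$.
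\end{proof}

\section{Two Players}

\begin{theorem}\label{th:two}
Let $m=2$.
\begin{enumerate}
\item[(a)] The Nash solution is uniformly implementable on $\cB$.
\item[(b)] Let $\cK$ be a compact family of non-level problems and let $p\in(0,1)$. Every continuous efficient solution on $\cK$ that satisfies $f(C)\ge(p,1-p)$ for all $C\in\cK$ is uniformly implementable.
\end{enumerate}
\end{theorem}

\subsection{Application to Bargaining}

The vector $(p,1-p)$ is the payoff of a random dictatorship in which the other player receives $0$. Part (b) covers the Kalai--Smorodinsky solution, with $p=\frac12$, and the asymmetric Nash solution with weights $(p,1-p)$. Some condition of this kind is necessary.

\begin{proposition}\label{pr:limit}
If $m=2$ and $f$ is implementable on $\cK$, then $F_1^C(f_1(C))+F_2^{C'}(f_2(C'))\ge1$ for all $C,C'\in\cK$.
\end{proposition}

\begin{proof}
Fix a tree and $u\in(0,1)$. Color each leaf red with probability $u$ and blue otherwise, independently. Let $G$ be the probability that player 2 can force a red leaf. With probability $1-G$, player 1 can force a blue one. In equilibrium each player gets at least what she can force. In $C$, color blue the leaves with $F_1^C(z_1)>u$. In $C'$, color red the leaves with $F_2^{C'}(z_2)>1-u$. This gives
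\[
\PP_C\big(F_1^C(\val_1)\le u\big)+\PP_{C'}\big(F_2^{C'}(\val_2)\le1-u\big)\le G+(1-G)=1 .
\]
If $F_1^C(f_1(C))<u<1-F_2^{C'}(f_2(C'))$, then both probabilities tend to $1$ along an implementing sequence, a contradiction.
\end{proof}

It follows that in part (b) the vector $(p,1-p)$ cannot be replaced by any $(p_1,p_2)\ge0$ with $p_1+p_2<1$. Indeed, take two distinct non-level problems so close to the unit square that $F_1$ and $F_2$ are nearly the identity. Select the efficient point with $z_1=p_1$ in the first problem, and the efficient point with $z_2=p_2$ in the second.

\subsection{Proof of Theorem \ref{th:two}}

Most of the proof deals with only two problems, $C$ and $C'$. Primes mark the objects that belong to $C'$. The efficient points of $C$ form an arc, possibly a single point, from $\alpha=(\alpha_1,1)$ to $\beta=(1,\beta_2)$. In a non-level problem $\alpha_1=\beta_2=0$. We order the arc from left to right, and write $r\preceq x$ if $r_1\le x_1$ and $r\prec x$ if $r_1<x_1$.

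\begin{definition}
For efficient points $x\in C$ and $x'\in C'$, we write $x\tr x'$ if for every $\varepsilon>0$ there is a tree $T$ with
\[
\PP_C(\val_1(T)>x_1-\varepsilon)>1-\varepsilon\quad\text{and}\quad\PP_{C'}(\val_2(T)>x_2'-\varepsilon)>1-\varepsilon .
\]
The relation $x'\tr x$ is defined in the same way, with player 1 served in $C'$ and player 2 in $C$.
\end{definition}

The relation $x\tr x'$ is closed, and it is preserved when $x$ moves to the left or $x'$ moves to the right. For $q\in[0,1]$, let $\ell_C(q)$ be the efficient point of $C$ whose first coordinate is $\max(y_1^C(q),\alpha_1)$.

\begin{lemma}\label{le:ell}
For every $q\in[0,1]$ there is a sequence of trees that concentrates around $\ell_C(q)$ in $C$ and around $\ell_{C'}(q)$ in $C'$. In particular, $\ell_C(q)\tr\ell_{C'}(q)$ and $\ell_{C'}(q)\tr\ell_C(q)$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<q<1$. If $q_N\to1$ slowly enough, then by Lemmas \ref{le:cpt} and \ref{le:quant} the trees $Q_N^{21}(q_N)$ concentrate around the left endpoint in both problems. Let player 1 choose between $Q^{12}_N(q)$ and $Q_N^{21}(q_N)$. If $y_1(q)>\alpha_1$, then the first option concentrates around $\ell_C(q)$ and she takes it. If $y_1(q)\le\alpha_1$, then both options give player 2 a payoff tending to $1$, and she gets at least $\alpha_1-o(1)$. So the value concentrates around $\alpha$. The same argument applies in $C'$.
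\end{proof}

For efficient $r,x\in C$, consider three of the quadrants at the corner $(r_1,x_2)$:
\begin{align*}
\SE(r,x)&=\mu_C(w_1>r_1,\ w_2<x_2),\\
\NW(r,x)&=\mu_C(w_1<r_1,\ w_2>x_2),\\
\NE(r,x)&=\mu_C(w_1>r_1,\ w_2>x_2).
\end{align*}
Put $A(x)=\SE(x,x)=1-F_1(x_1)$ and $B(x)=\NW(x,x)=1-F_2(x_2)$. For $r\preceq x$ put $H(r,x)=(x_1-r_1)x_2/|C|$ and $V(r,x)=r_1(r_2-x_2)/|C|$, where $|C|$ is the area. Then
\begin{equation}\label{eq:quad}
\begin{aligned}
\SE(r,x)&=A(r)-\NE(r,x)=A(x)+H(r,x),\\
\NW(r,x)&=B(x)-\NE(r,x)=B(r)+V(r,x).
\end{aligned}
\end{equation}

The next lemma is the key step. It converts an advantage for player 1 in one problem into an advantage for her in the other.

\begin{lemma}\label{le:flip}
Let $r,x\in C$ and $r',x'\in C'$ be efficient.
\begin{enumerate}
\item[(i)] If $r\preceq x$, $r\tr r'$ and $\SE(r,x)<\SE'(r',x')$, then $x'\tr x$.
\item[(ii)] If $x\preceq r$, $r'\tr r$ and $\NW(x,r)<\NW'(x',r')$, then $x\tr x'$.
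\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is part (i) with the players exchanged, so we prove (i). All limits are in probability.

Let $R_n$ be the tree in which player 2 chooses between a tree that witnesses $r\tr r'$ with error $1/n$ and the $n$th tree of a sequence that concentrates around $r$ in $C$. Such a sequence exists by Lemma \ref{le:ell}. In $C$, both options give player 1 at least $r_1-o(1)$, and player 2 gets at least $r_2-o(1)$. Hence $\val(R_n)\to r$. In $C'$, player 2 gets at least $r_2'-o(1)$, so $\val_1(R_n)\le r_1'+o(1)$ by the efficiency of $r'$.

Let $X_n$ concentrate around $x'$ in $C'$. In the tree $S_n$, player 2 chooses between $X_n$ and a node at which player 1 chooses between $R_n$ and a single leaf. Let $w$ be the payoff at this leaf.

Consider $C$. If $w_1<r_1$, then player 1 takes $R_n$, which gives player 2 about $r_2\ge x_2$. If $w_1>r_1$ and $w_2>x_2$, then she takes the leaf. In both cases player 2 gets at least $x_2-o(1)$, and the two cases have total probability $1-\SE(r,x)$.

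Now consider $C'$. If $w_1>r_1'$ and $w_2<x_2'$, then player 1 would take the leaf, so player 2 chooses $X_n$ and player 1 gets about $x_1'$. This has probability $\SE'(r',x')$.

The two probabilities add up to more than $1$. Lemma \ref{le:amp}, applied to $S_n$ for large $n$, gives $x'\tr x$.
\end{proof}

\begin{proposition}\label{pr:pair}
Let $f$ be as in part (a) or part (b) of Theorem \ref{th:two}. Then $f(C')\tr f(C)$ for all $C,C'$ in its domain.
\end{proposition}

\begin{proof}
Write $x=f(C)$ and $x'=f(C')$. If $C=C'$, the claim follows from Lemma \ref{le:ell}. We assume that $x'\tr x$ fails and show that $C=C'$.

In part (a), $C$ lies below the line through $x$ with slope $-x_2/x_1$, and similarly for $C'$. Since $e_1$ and $e_2$ are feasible, $x,x'\ge(\frac12,\frac12)$, and we set $p=\frac12$. In both parts put $k=(1-p)/p$.

\emph{Step 1: Extremal points.} In the order $\preceq$, define
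\[
a'=\min\{\xi':x\tr\xi'\},\qquad b'=\max\{\xi':\xi'\tr x\},\qquad c=\max\{\xi:\xi\tr b'\}.
\]
By Lemma \ref{le:ell}, the point $\ell_{C'}(F_1(x_1))$ belongs to the first two sets. So $a'\preceq b'$, hence $x\tr b'$, and hence $x\preceq c$. By our assumption, $b'\prec x'$.

We apply Lemma \ref{le:flip} four times.
\begin{itemize}
\item For $\xi'\succ b'$ the relation $\xi'\tr x$ fails, while $x\tr a'$ holds. By (i), $\SE'(a',\xi')\le\SE(x,x)$.
\item For the same $\xi'$ we have $c\tr\xi'$. By (ii) with the problems exchanged, $\NW(x,c)\le\NW'(\xi',\xi')$.
\item For $\xi\succ c$ the relation $\xi\tr b'$ fails, while $b'\tr x$ holds. By (i) with the problems exchanged, $\SE(x,\xi)\le\SE'(b',b')$.
\item For $\xi'\prec a'$ the relation $x\tr\xi'$ fails, while $b'\tr x$ holds. By (ii), $\NW'(\xi',b')\le\NW(x,x)$.
\end{itemize}
The third application is available only if $c\ne\beta$, and the fourth only if $a'\ne\alpha'$. Accordingly, let
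\[
d=\begin{cases}\NE(x,c)&\text{if }c\ne\beta,\\A(x)&\text{if }c=\beta,\end{cases}
\qquad
d'=\begin{cases}\NE'(a',b')&\text{if }a'\ne\alpha',\\B'(b')&\text{if }a'=\alpha'.\end{cases}
\]
Passing to the limit in the four inequalities and using \eqref{eq:quad}, we obtain in all cases
\begin{equation}\label{eq:four}
H'(a',b')\le A(x)-A'(b')\le d,\qquad V(x,c)\le B'(b')-B(x)\le d' .
\end{equation}

\emph{Step 2: The intervals collapse.} We claim that
\begin{equation}\label{eq:geo}
d\le kV(x,c)\qquad\text{and}\qquad kd'\le H'(a',b'),
\end{equation}
where the first inequality is strict if $x\prec c$ and the second is strict if $a'\prec b'$. If $x=c$, both sides of the first inequality vanish, and likewise for the second if $a'=b'$.

Let $x\prec c$. The set measured by $\NE(x,c)$ lies in the rectangle $[x_1,c_1]\times[c_2,x_2]$ and misses a neighborhood of its upper right corner. Also $c_1-x_1\le1-p\le kx_1$. Hence $\NE(x,c)<kV(x,c)$. If $a'\prec b'$, then in the same way $k\,\NE'(a',b')<H'(a',b')$, because $b_2'\ge x'_2\ge1-p$ gives $k(a_2'-b_2')\le kp\le b_2'$. In a non-level problem $A(x)=\NE(x,\beta)$ and $B'(b')=\NE'(\alpha',b')$, so this proves the claim in part (b).

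In part (a), where $k=1$, two cases remain. If $x\prec c=\beta$, the supporting line at $x$ gives
\[
|C|\,A(x)<(1-x_1)x_2\le x_1(x_2-\beta_2)=|C|\,V(x,\beta).
\]
If $\alpha'=a'\prec b'$, then the chord from $\alpha'$ to $b'$ lies to the left of $x'$. Its absolute slope is therefore at most $x_2'/x_1'\le b_2'/b_1'$, and so
\[
|C'|\,B'(b')<b_1'(1-b_2')\le(b_1'-\alpha_1')b_2'=|C'|\,H'(\alpha',b').
\]
This proves the claim.

Together, \eqref{eq:four} and \eqref{eq:geo} give $H'(a',b')\le d\le kV(x,c)\le kd'\le H'(a',b')$. Equality holds throughout. Therefore $c=x$ and $a'=b'$, and by \eqref{eq:four},
\[
A(x)=A'(b'),\qquad B(x)=B'(b').
\]
Since $b'\prec x'$, we have $A(x)=A'(b')>0$, so $x\prec\beta$. Moreover,
\begin{equation}\label{eq:area}
x_1x_2/|C|=1-A(x)-B(x)=b_1'b_2'/|C'|>0 .
\end{equation}

\emph{Step 3: The problems coincide.} We now know that $\xi'\tr x$ fails for all $\xi'\succ b'$, and that $\xi\tr b'$ fails for all $\xi\succ x$.

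Take $q\le F_1(x_1)=F_1'(b_1')$, and let $r=\ell_C(q)\preceq x$ and $r'=\ell_{C'}(q)\preceq b'$. Both $r\tr r'$ and $r'\tr r$ hold. By Lemma \ref{le:flip}(i), $\SE(r,x)\ge\SE'(r',\xi')$ for $\xi'\succ b'$, and $\SE'(r',b')\ge\SE(r,\xi)$ for $\xi\succ x$. In the limit, $\SE(r,x)=\SE'(r',b')$. By \eqref{eq:quad} and \eqref{eq:area}, this says that $r_1/x_1=r_1'/b_1'$.

Rescale the two problems so that $x$ and $b'$ both become $(1,1)$. By \eqref{eq:area} the rescaled sets have equal areas. In the new coordinates we have shown that
\[
\max(y_1(q),\alpha_1)=\max(y_1'(q),\alpha_1')\qquad\text{for all }q\le F_1(1).
\]
Taking $q=0$ gives $\alpha_1=\alpha_1'$, and then $F_1=F_1'$ on $[\alpha_1,1]$. The derivative of $F_1$ is the height of the set divided by its area. So the two upper boundaries agree on $[\alpha_1,1]$. Both are constant on $[0,\alpha_1]$, and hence the rescaled sets agree in the strip $\{w_1\le1\}$.

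For the other strip, return to the original coordinates and use Lemma \ref{le:ell} with the players exchanged. For $q<F_2(x_2)=F_2'(b_2')$ it gives efficient points $r\succ x$ and $r'\succ b'$, with second coordinates $\max(y_2(q),\beta_2)$ and $\max(y_2'(q),\beta_2')$, such that $r\tr r'$ and $r'\tr r$. By Lemma \ref{le:flip}(ii), $\NW(\xi,r)\ge\NW'(b',r')$ for $x\prec\xi\preceq r$, and $\NW'(\xi',r')\ge\NW(x,r)$ for $b'\prec\xi'\preceq r'$. In the limit, $\NW(x,r)=\NW'(b',r')$, that is, $r_2/x_2=r_2'/b_2'$. As before, the rescaled sets agree in the strip $\{w_2\le1\}$.

The two strips cover both sets, because $(1,1)$ is efficient in both. So $C'$ is a rescaling of $C$, and by the normalization $C'=C$.
\end{proof}

We pass from pairs of problems to all problems by a max-min construction, as in the lattice version of the Stone--Weierstrass theorem \cite{Kakutani}.

\begin{proof}[Proof of Theorem \ref{th:two}]
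In part (a) let $\cK=\cB$. The Nash solution is continuous and efficient on this compact space. Fix $\delta>0$. By Proposition \ref{pr:pair} and continuity, every pair in $\cK\times\cK$ has a neighborhood and a tree $S$ such that, for all $(D,D')$ in the neighborhood,
\[
\PP_D(\val_1(S)>f_1(D)-\delta)\ge\tfrac23\quad\text{and}\quad\PP_{D'}(\val_2(S)>f_2(D')-\delta)\ge\tfrac23 .
\]
By compactness we can partition $\cK$ into sets $\cK_1,\dots,\cK_n$ so small that a single tree $S_{kl}$ serves all of $\cK_k\times\cK_l$. By Lemma \ref{le:amp} we may then replace $\frac23$ by $1-\delta/(2n)$.

Let player 1 choose $k$, let player 2 then choose $l$, and let $S_{kl}$ be played. Suppose that $C\in\cK_j$. With probability at least $1-\delta$, all the trees $S_{jl}$ give player 1 more than $f_1(C)-\delta$, and all the trees $S_{kj}$ give player 2 more than $f_2(C)-\delta$. Each player can then secure this amount by choosing $j$. So the value is at least $f(C)-\delta\one$. Letting $\delta\to0$ and applying Lemma \ref{le:cpt} completes the proof.
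\end{proof}

\section{Three or More Players}

With a third player the obstruction of Proposition \ref{pr:limit} disappears.

\begin{theorem}\label{th:many}
Let $m\ge3$ and let $\cK$ be a compact family of non-level problems. A solution on $\cK$ is uniformly implementable if and only if it is efficient and continuous.
\end{theorem}

\subsection{Application to Bargaining}

Call $C\in\cB$ \emph{$\lambda$-Lipschitz} if $z-te_i+(t/\lambda)e_j\in C$ whenever $z\in C$, $i\ne j$ and $0\le t\le z_i$. This is an $m$-player analogue of the Lipschitz condition on the Pareto boundary that is used in \cite{AB}. The $\lambda$-Lipschitz problems are non-level and form a compact set $\cL_\lambda$. Let $\cL=\bigcup_\lambda\cL_\lambda$.

\begin{corollary}\label{co:baire}
Let $m\ge3$. A solution on $\cL$ is implementable if and only if it is efficient and is a pointwise limit of continuous maps $\cL\to\R^m$.
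\end{corollary}

\begin{proof}
An implementable $f$ is efficient by Lemma \ref{le:nec}, and it is the pointwise limit of the continuous maps $C\mapsto\mathbb{E}_C\val(T_n)$. Conversely, let $f_n\to f$ pointwise with $f_n$ continuous. Put $v_n=\max(f_n,0)+\frac1n\one$ and $\tilde f_n(C)=v_n(C)/\rho_C(v_n(C))$. Each $\tilde f_n$ is a continuous efficient solution, and $\tilde f_n\to f$ because $\rho_C(f(C))=1$. By Theorem \ref{th:many} there is a tree $T_n$ whose value is within $1/n$ of $\tilde f_n(C)$ with probability at least $1-1/n$, for all $C\in\cL_n$. The sequence $(T_n)$ implements $f$.
\end{proof}

\begin{corollary}
For every $m\ge2$, the Nash solution and the Kalai--Smorodinsky solution are implementable on $\cL$.
\end{corollary}

\begin{proof}
Both are continuous and efficient on $\cL$. For $m\ge3$ apply Corollary \ref{co:baire}. For $m=2$ apply Theorem \ref{th:two}(b) to $\cL_n$ with error $1/n$.
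\end{proof}

\subsection{Proof of Theorem \ref{th:many}}

Necessity follows from Lemma \ref{le:nec} and from the fact that $f$ is a uniform limit of the continuous maps $C\mapsto\mathbb{E}_C\val(T_n)$.

For sufficiency we follow the announce-and-challenge scheme of Moore and Repullo \cite{MR}. Player 1 announces a problem, and player 2 may challenge the announcement. The work lies in building the challenges out of independent random leaves.

For $q\in(0,1)^m$ write $y^C(q)=(y^C_1(q_1),\dots,y^C_m(q_m))$ and $\sigma_C(q)=\rho_C(y^C(q))$. Thus $\sigma_C(q)\le1$ means that it is feasible to give every player $i$ her $q_i$-quantile. We first show that this ordinal information determines $C$. The argument is the entropy proof of uniqueness in matrix scaling; compare Csisz\'ar \cite{Csiszar}.

\begin{lemma}\label{le:ident}
If $C,D\in\cB$ are distinct, then for some $q$ the numbers $\sigma_C(q)-1$ and $\sigma_D(q)-1$ have strictly opposite signs.
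\end{lemma}

\begin{proof}
Suppose not. The functions $\sigma_C$ and $\sigma_D$ are strictly increasing in the direction $\one$, so their level sets are null. Hence, up to a null set, $\{\sigma_C\le1\}$ and $\{\sigma_D\le1\}$ are the same set $E$.

Let $a_i$ and $b_i$ be the derivatives of the convex functions $y_i^C$ and $y_i^D$. They integrate to $1$, and they are at least $1/m!$ because both sets have volume at least $1/m!$. So $\phi_i=\log(a_i/b_i)$ is integrable. The images of $\mu_C$ and $\mu_D$ under their marginal distribution functions have the densities
\[
P(q)=\frac{1_E(q)}{\operatorname{vol}(C)}\prod_ia_i(q_i)\qquad\text{and}\qquad \tilde P(q)=\frac{1_E(q)}{\operatorname{vol}(D)}\prod_ib_i(q_i).
\]
Both have uniform marginals. On $E$ we have $\log(P/\tilde P)=\sum_i\phi_i(q_i)+\text{const}$, and therefore $\int_E(P-\tilde P)\log(P/\tilde P)=0$. The integrand is nonnegative, so $P=\tilde P$ almost everywhere. Thus $\sum_i\phi_i(q_i)$ is almost everywhere constant on $E$.

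Since $y^C(q)\le q$, the set $E$ contains the open simplex. Hence every $\phi_i$ is almost everywhere constant on $(0,1)$, and it is zero because $\int a_i=\int b_i$. It follows that $y^C=y^D$, and so $C=D$.
\end{proof}

For $C\in\cK$ the point $r_C^{ij}(q)$ is not strictly dominated, so it is efficient. Consequently $g_C^{ij}(q)$ is strictly decreasing in $q$ and is smaller than $1$. By convexity it is at least $1-q$. It is the unique $t\ge0$ with $\rho_C(y_i^C(q)e_i+te_j)=1$, so it is continuous in $C$. By Lemmas \ref{le:cpt} and \ref{le:quant}, the quantile trees $Q_N^{ij}(q)$ implement $r^{ij}(q)$ uniformly on $\cK$. In particular, the players other than $i$ and $j$ get almost nothing in these trees.

\begin{lemma}[Test]\label{le:test}
Let $i\ne j$, $q\in(0,1)^m$ and $\kappa,\varepsilon\in(0,1)$. There is a tree $X^{ij}(q)$ such that for every $C\in\cK$, with probability at least $1-\varepsilon$, its value $z$ satisfies one of
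\[
\text{(P)}\quad z\ge y^C(q)-\varepsilon\one,\qquad\qquad\text{(F)}\quad\|z-r_C^{ij}(q_i)\|<\varepsilon,
\]
and moreover it satisfies (P) if $\sigma_C(q)\le1-\kappa$ and (F) if $\sigma_C(q)\ge1+\kappa$.
\end{lemma}

\begin{proof}
Write $y=y^C(q)$, and let $y_{\min}>0$ be the minimum of the coordinates of $y$ over $C\in\cK$. We may assume $\varepsilon<\kappa y_{\min}/4$.

A \emph{chain} is the following tree. The players $k\ne i$ move one after another. Each of them either continues or takes the outside option $Q_N^{kl}(q_k)$, for a fixed $l\notin\{i,k\}$. If all continue, a leaf is reached. In $X^{ij}(q)$, player $i$ chooses among $K$ chains and her own outside option $Q_N^{ij}(q_i)$.

If $\sigma_C(q)\le1-\kappa$, then the box between $(1+\kappa/2)y$ and $(1+\kappa)y$ lies in $C$ and has measure at least $(\kappa y_{\min}/2)^m$. Choose $K$ so that, in this case, the final leaf of some chain falls in the box with probability at least $1-\varepsilon/2$. Then choose $N$ so that, with probability at least $1-\varepsilon/2$, all the outside options are at distance less than $\varepsilon$ from their limits.

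On these events, an outside option inside a chain gives player $i$ less than $\varepsilon$, which is worse than her own outside option. So the value is either her own outside option, and (F) holds, or a final leaf that every player prefers to her outside option, and (P) holds. If $\sigma_C(q)\le1-\kappa$, then a leaf in the box beats all the outside options, so the value is a final leaf. If $\sigma_C(q)\ge1+\kappa$, then $y-\varepsilon\one\ge(1-\kappa/4)y$ lies outside $C$, so (P) is impossible.
\end{proof}

Next we move the two results of a test to two vertices of $C$. We do so by letting three players replace them in turn, in the spirit of McKelvey's agenda manipulation \cite{McKelvey}.

\begin{lemma}[Switch]\label{le:switch}
Let $i\ne j$, $q\in(0,1)^m$ and $\kappa,\varepsilon\in(0,1)$. There is a tree $Y^{ij}(q)$ such that for every $C\in\cK$, with probability at least $1-\varepsilon$, its value is within $\varepsilon$ of $e_i$ or of $e_j$. Moreover, it is within $\varepsilon$ of $e_i$ if $\sigma_C(q)\le1-\kappa$, and within $\varepsilon$ of $e_j$ if $\sigma_C(q)\ge1+\kappa$.
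\end{lemma}

\begin{proof}
Let $k$ be a third player and let $\theta=q_i/3$. Choose $0<\eta<\min(q_k,\varepsilon/2)$ such that $g^{ij}_C(\theta)<1-\eta$ for all $C\in\cK$. Define three trees:
\begin{itemize}
\item in $Y_1$, player $k$ chooses between $X^{ij}(q)$ and $Q_N^{kj}(\eta)$;
\item in $Y_2$, player $j$ chooses between $Y_1$ and $Q_N^{ij}(\theta)$;
\item in $Y^{ij}(q)$, player $k$ chooses between $Y_2$ and $Q_N^{ki}(\eta/2)$.
\end{itemize}
Each comparison below is a strict inequality between continuous functions on $\cK$, so it holds with a uniform margin. We take the errors of the test and of the quantile trees to be small relative to these margins and to $\varepsilon$.

Suppose that the test gives (F). Then it gives player $k$ almost nothing, so she replaces it by $r^{kj}(\eta)$. Player $j$ keeps this point, because $g^{kj}(\eta)\ge1-\eta>g^{ij}(\theta)$. Player $k$ keeps it too, because $y_k(\eta)>y_k(\eta/2)$. The value is close to $r^{kj}(\eta)$, which is within $\eta$ of $e_j$.

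Suppose that the test gives (P), with value $z$. Player $k$ keeps $z$, because $y_k(q_k)>y_k(\eta)$. Since $z_i\ge y_i(2\theta)$, we have $z_j\le g^{ij}(2\theta)<g^{ij}(\theta)$. So player $j$ replaces $z$ by $r^{ij}(\theta)$. This gives player $k$ almost nothing, so she replaces it by $r^{ki}(\eta/2)$, which is within $\eta$ of $e_i$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:many}]
Let $f$ be continuous and efficient. Fix $\delta\in(0,1)$ and put $c=\delta/(8m)$. We build a subtree $G_D$ for each announcement $D\in\cK$.

\emph{The proposal.} Define $q^D$ by $y^D(q^D)=(1-\delta)f(D)+\frac{\delta}{2m}\one$. Then $\sigma_D(q^D)\le1-\delta/2$. So $D$ has an open neighborhood $W_D$ in $\cK$ such that every $C\in W_D$ satisfies
\begin{equation}\label{eq:W}
\sigma_C(q^D)\le1-\delta/4,\qquad y^C(q^D)\ge f(C)-2\delta\one,\qquad y^C(q^D)\ge2c\one .
\end{equation}
The proposal is the test $X^{12}(q^D)$ with $\kappa=\delta/4$.

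\emph{The challenges.} By Lemma \ref{le:ident} and the compactness of $\cK\setminus W_D$, there are a finite set $I_D\subset(0,1)^m$ and $\kappa_D\in(0,1)$ with two properties. First, $|\sigma_D(q)-1|>\kappa_D$ for all $q\in I_D$. Second, for every $C\in\cK\setminus W_D$ there is $q\in I_D$ such that $|\sigma_C(q)-1|>\kappa_D$ and $\sigma_C(q)-1$ has the sign opposite to that of $\sigma_D(q)-1$. Let $V_D\subset W_D$ be an open neighborhood of $D$ on which, for every $q\in I_D$, the number $\sigma_C(q)-1$ has the same sign as at $D$ and has absolute value greater than $\kappa_D$.

For each $q\in I_D$ the challenge is the switch $Y^{12}(q)$ if $\sigma_D(q)<1$, and the switch $Y^{21}(q)$ otherwise, with $\kappa=\kappa_D$.

\emph{The game.} In $G_D$, player 2 chooses among the proposal and the challenges. Cover $\cK$ by finitely many of the sets $V_D$, and let player 1 choose among the corresponding trees $G_D$. The number of tests and switches is now fixed. Take their common error $\varepsilon<c$ so small that with probability at least $1-\delta$ they all behave as in Lemmas \ref{le:test} and \ref{le:switch}. We also require that $z\in C\in\cK$ and $z_2\ge1-\varepsilon$ imply $z_1<c$. This is possible by Lemma \ref{le:cpt}, since $e_2$ is efficient in a non-level problem.

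Let $C$ be the true problem, and consider the event that all the tests and switches behave as stated.
\begin{itemize}
\item If $C\notin W_D$, then some challenge is within $\varepsilon$ of $e_2$. So $G_D$ gives player 2 at least $1-\varepsilon$, and it gives player 1 less than $c$.
\item If $C\in W_D$, then by \eqref{eq:W} the proposal has a value $z$ with $z\ge f(C)-3\delta\one$ and $z_1,z_2>c$. Player 2 prefers $z$ to every challenge near $e_1$. So $G_D$ either has the value $z$, or has a value near $e_2$ that gives player 1 less than $c$.
\item If $C\in V_D$, then all the challenges are near $e_1$, so $G_D$ has the value $z$.
\end{itemize}
The last case occurs for at least one of player 1's options. She therefore gets more than $c$, and the value of the game is at least $f(C)-3\delta\one$. Letting $\delta\to0$ and applying Lemma \ref{le:cpt} completes the proof.
\end{proof}

\section{Discussion}

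\textbf{1. The trees and the domain.} All our trees can be made binary without changing the value, by splitting a node into several nodes of the same player. Unlike the hybrid game, however, the trees of Theorems \ref{th:two} and \ref{th:many} have leaves at different depths. They are obtained by compactness, and we have no bound on their size. These two theorems concern the comprehensive sets that are customary in bargaining theory, whereas \cite{AB} and Theorem \ref{th:alt} allow convex sets that are not comprehensive.

\medskip
\noindent\textbf{2. Two players.} Theorem \ref{th:two}(b) shows that it suffices to guarantee the players the \emph{payoffs} $(p,1-p)$. Proposition \ref{pr:limit} shows that it is necessary to guarantee them the \emph{quantiles} $(p,1-p)$, for some $p\in[0,1]$. The two conditions agree in the limit of problems close to the square. We do not have an exact characterization between them.

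\medskip
\noindent\textbf{3. Level problems.} For $m\ge3$ the proof uses non-levelness to ensure that the players who do not move in a quantile tree get almost nothing. Corollary \ref{co:baire} holds, with the same proof, on any countable union of compact families of non-level problems. We do not know whether for $m\ge3$ the Nash solution is implementable on the whole of $\cB$, as it is for $m=2$.

\end{document}
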